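\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\pl}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[The ball walk on surfaces with cusps]{An elementary approach to the ball walk on surfaces with hyperbolic cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Christianson, Guillarmou and Michel on the essential spectrum and the spectral gap of the geodesic ball walk on a surface with hyperbolic cusps. The gap is bounded below by combining one averaging estimate with Hardy's inequality on a half-line.
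\end{abstract}

\maketitle

\section{Introduction}

This note is about the Markov chain on a finite volume Riemannian surface $(M,g)$ which jumps from a point $m$ to a uniformly chosen point of the closed geodesic ball $B_h(m)$. Its transition operator is
\[
K_hf(m):=\frac1{|B_h(m)|}\int_{B_h(m)}f\,dv_g ,
\]
where $|\cdot|$ stands for the Riemannian volume. For compact manifolds, Lebeau and Michel \cite{LM} described the spectrum of $K_h$ near $1$ as $h\to0$ and obtained a gap of size $h^2$. The Metropolis algorithm was analyzed in a similar spirit in \cite{DL,DLM}, and walks on Euclidean space with a density in \cite{GM}. Operators of this kind on compact metric measure spaces are considered in \cite{BIK2,DT}.

Christianson, Guillarmou and Michel \cite{CGM} treated surfaces with cusps, where the balls wrap around the ends and $K_h$ is no longer compact. To bound the gap from below, they cut the surface, double both pieces, and separate Fourier modes on the resulting surface of revolution. This reduces the question to the gap theorems of \cite{LM} and \cite{GM}, which rest on microlocal analysis. Our purpose is to prove their main theorem directly, using none of these results.\\

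Here is the setting. The surface $M$ is connected, and it is the union of a compact surface $M_0$ with smooth boundary and of $n\geq1$ disjoint cusps
\[
E_j=[0,\infty[_t\times(\rr/\ell_j\zz)_y,\qquad g=dt^2+e^{-2t}dy^2,
\]
attached to $M_0$ along the circles $\{t=0\}$. Any finite volume surface with hyperbolic cusp ends has this form, after translating $t$ and rescaling $y$ in each end. Setting $t=0$ on $M_0$ makes $t$ a $1$-Lipschitz function on $M$, and we write $M_\tau:=\{t\leq\tau\}$. Note that $M$ is complete and that $M_0$, being a retract of $M$, is connected.

Let $d\nu_h:=Z_h^{-1}|B_h(m)|\,dv_g$, with $Z_h$ chosen so that $\nu_h(M)=1$. We denote by $\langle\cdot,\cdot\rangle_h$ and $\|\cdot\|_h$ the scalar product and norm of $L^2(M,d\nu_h)$. By symmetry of the relation $d(m,m')\leq h$, the operator $K_h$ is a self-adjoint contraction of this space, with $K_h1=1$, and for real $f$
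\begin{equation}\label{forms}
\langle(1\pm K_h)f,f\rangle_h=\frac1{2Z_h}\iint_{d(m,m')\leq h}\big(f(m)\pm f(m')\big)^2dv_g(m)\,dv_g(m').
\end{equation}
Finally, let $\la_1$ be the least non-zero $L^2$ eigenvalue of the non-negative Laplacian $\Delta_g$, with $\la_1=\infty$ if there is none. The statement below is \cite[Theorem 1.1]{CGM}, with $h_0=1$.

\begin{theorem}\label{main}
There are constants $c,\delta>0$ and a function $\alpha(h)$, tending to $0$ with $h$, such that for every $h\in]0,1]$:
\begin{enumerate}
\item[i)] On $L^2(M,d\nu_h)$ one has
\[
\Spec_{\rm ess}(K_h)=I_h:=\Big[\frac{h}{\sinh h}A,\frac h{\sinh h}\Big],\qquad A:=\min_{x>0}\frac{\sin x}x .
\]
\item[ii)] $K_h$ has no spectrum in $[-1,-1+\delta]$.
\item[iii)] The eigenvalue $1$ is simple, and $g(h):={\rm dist}(\Spec(K_h)\setminus\{1\},1)$ satisfies
\[
ch^2\leq g(h)\leq\min\Big(\frac{(\la_1+\alpha(h))h^2}8,\ 1-\frac h{\sinh h}\Big).
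\]
\end{enumerate}
\end{theorem}

The proof also shows that $\la_1$ can be replaced by $\min(\la_1,1/4)$ in iii). We do not revisit the additional results of \cite{CGM} on higher eigenvalues, total variation and regularity.

The main point is that the density of $\nu_h$ is, up to bounded factors, a non-increasing function of $t$. For such densities the ordinary Poincar\'e inequality holds with a uniform constant, and an average at scale $h$ transfers it to the walk. This average only requires volume doubling, so the topology of the balls is irrelevant and the whole surface is handled at once.

The individual tools are not new. Comparing the energy at a given scale with the Dirichlet integral is a classical device, see for instance \cite{Te,MS}. The closest instance is the smoothing operator that Burago, Ivanov and Kurylev \cite{BIK} use to bound eigenvalues from below on compact manifolds; their test function argument for the opposite bound is also the one we use. Writing a monotone weight as a superposition of indicator functions is the method of Dyda and Kassmann \cite{DK}. The convolution operator which models $K_h$ at infinity was found in \cite{CGM}, and our proof of ii) is an integrated form of the covering argument of \cite{DLM,CGM}.\\

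Section \ref{S:balls} contains the volume estimates. Part i) is proved in Section \ref{S:ess}. Section \ref{S:gap} gives ii) and the lower bound in iii), granting a Poincar\'e inequality which is established in Section \ref{S:poincare}. The upper bound is obtained in Section \ref{S:upper}. Throughout, $0<h\leq1$, and functions are real valued unless a Fourier transform is taken. Except in Section \ref{S:ess}, constants do not depend on $h$.

\section{Geometry and volume of the balls}\label{S:balls}

We write $|y'-y|$ for the distance in $\rr/\ell_j\zz$. For $m=(t,y)\in E_j$ with $t>1$, the ball $B_h(m)$ lies between two subsets of $E_j$:
\begin{equation}\label{sandwich}
\big\{|t'-t|+e^{-t}|y'-y|\leq h\big\}\subset B_h(m)\subset\big\{|t'-t|\leq h,\ |y'-y|\leq he^{t+1}\big\}.
\end{equation}
For the first inclusion, move from $m$ in the $y$ direction and then in the $t$ direction. For the second, a path of length at most $h$ issued from $m$ stays in $E_j\cap\{|t'-t|\leq h\}$, where $g\geq e^{-2(t+1)}dy^2$. Nothing more about the shape of the balls will be needed.

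\begin{lemma}\label{volume}
Let $w_h:=\min(h,e^{-t})$. There are $C,D>0$ such that for all $m\in M$ and $h\in]0,1]$
\begin{gather}
C^{-1}h\,w_h(m)\leq|B_h(m)|\leq Ch\,w_h(m),\label{vol}\\
|B_h(m)|\leq D\,|B_{h/2}(m)|.\label{doubling}
\end{gather}
Moreover, if $m=(t,y)\in E_j$ with $t>1$, then $B_h(m)$ is contained in the band $S_h(m):=E_j\cap\{|t'-t|\leq h\}$, and
\begin{gather}
S_h(m)\setminus B_h(m)\subset E_j\cap\{h-\ell_je^{-t}<|t'-t|\leq h\},\label{band}\\
|B_h(m)|=2\ell_j\sinh(h)e^{-t}+O(e^{-2t}).\label{asympt}
\end{gather}
\end{lemma}

\begin{proof}
On the compact set $M_1$, both $|B_h(m)|$ and $hw_h(m)$ are comparable to $h^2$. For $t>1$, the left hand set in \eqref{sandwich} contains $\{|t'-t|\leq h/2,\ |y'-y|\leq he^t/2\}$. Since $dv_g=e^{-t'}dt'dy'$, we get
\[
he^{-t-1}\min(\ell_j,he^t)\leq|B_h(m)|\leq 2he^{-t+1}\min(\ell_j,2he^{t+1}).
\]
This proves \eqref{vol}, and \eqref{doubling} follows because $w_h\leq2w_{h/2}$.

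The inclusion \eqref{band} comes from \eqref{sandwich} and $|y'-y|\leq\ell_j$. The band has volume $2\ell_j\sinh(h)e^{-t}$, and the right hand set in \eqref{band} has volume at most $2\ell_j^2e^{1-2t}$, which gives \eqref{asympt}.
\end{proof}

\section{The essential spectrum of $K_h$}\label{S:ess}

Here $h$ is fixed and constants may depend on it. We use Weyl's theorem: two bounded self-adjoint operators with compact difference have the same essential spectrum \cite[Section XIII.4]{RS}.

\begin{theorem}\label{ess}
One has $\Spec_{\rm ess}(K_h)=I_h$.
\end{theorem}

\begin{proof}
Let $d\sigma=\rho\,dv_g$, where $\rho=1$ on $M_0$ and $\rho=e^t/\ell_j$ on $E_j\setminus M_0$. Thus $d\sigma=dt\,dy/\ell_j$ in the cusps. Multiplication by $(|B_h|/(Z_h\rho))^{1/2}$ is unitary from $L^2(d\nu_h)$ onto $L^2(d\sigma)$, and it conjugates $K_h$ to the operator whose kernel with respect to $\sigma$ is
\[
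\kappa(m,m')=\frac{\indic_{d(m,m')\leq h}}{\sqrt{\beta(m)\beta(m')}},\qquad\beta(m):=\rho(m)|B_h(m)|.
\]
By \eqref{vol} and \eqref{asympt}, $\beta$ is bounded away from $0$ and $\beta=2\sinh h+O(e^{-t})$. Let $T$ be the operator with kernel
\[
\kappa_0(m,m'):=\frac{\indic_{|t(m)-t(m')|\leq h}}{2\sinh h}\sum_{j=1}^n\indic_{E_j}(m)\indic_{E_j}(m').
\]

We claim that $\kappa-\kappa_0\in L^2(\sigma\otimes\sigma)$. If $t=t(m)>1$, the function $(\kappa-\kappa_0)(m,\cdot)$ vanishes outside $S_h(m)$. It is $O(e^{-t})$ on $B_h(m)$, whose $\sigma$-measure is at most $2h$. It is $O(1)$ on $S_h(m)\setminus B_h(m)$, whose $\sigma$-measure is $O(e^{-t})$ by \eqref{band}. Hence
\[
\int_M|\kappa-\kappa_0|^2(m,m')\,d\sigma(m')=O(e^{-t(m)}).
\]
This also holds for $t(m)\leq1$, since both kernels are then bounded and supported in $m'\in M_2$. As $e^{-t}\in L^1(d\sigma)$, the claim follows. So $\kappa-\kappa_0$ is a Hilbert--Schmidt kernel, and $\Spec_{\rm ess}(K_h)=\Spec_{\rm ess}(T)$.

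Let $L$ be the convolution by $(2\sinh h)^{-1}\indic_{[-h,h]}$ on $L^2(\rr)$, and let $L_\pm$ be its compressions to $L^2(\rr_\pm)$. The operator $T$ acts as $L_+$ on functions of $t$ alone supported in one cusp, and it vanishes on the orthogonal complement of these $n$ subspaces. Therefore
\[
\Spec_{\rm ess}(T)=\{0\}\cup\Spec_{\rm ess}(L_+).
\]
Now $L_-$ is conjugate to $L_+$ by reflection, and $L-(L_-\oplus L_+)$ has a bounded kernel supported in $[-h,h]^2$. By Weyl's theorem again, $\Spec_{\rm ess}(L_+)=\Spec_{\rm ess}(L)$. Finally, $L$ is the Fourier multiplier $\sin(h\xi)/(\xi\sinh h)$, whose range is $I_h$. This interval has no isolated point, so it is the essential spectrum of $L$, and it contains $0$.
\end{proof}

\section{A lower bound of order $h^2$ on the spectral gap}\label{S:gap}

We begin with the negative end of the spectrum. Part ii) of Theorem \ref{main} follows from the next statement, with $\delta=D^{-2}/2$.

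\begin{proposition}\label{bottom}
With $D$ as in \eqref{doubling}, one has $1+K_h\geq D^{-2}$.
\end{proposition}

\begin{proof}
Let $f\in L^2(d\nu_h)$, $p\in M$ and $B=B_{h/2}(p)$. Expanding the square gives
\[
2\int_Bf^2dv_g\leq\frac1{|B|}\iint_{B\times B}(f(m)+f(m'))^2dv_g(m)\,dv_g(m').
\]
After integration in $p$ this becomes
\[
2\int_Mf(m)^2|B_{h/2}(m)|\,dv_g(m)\leq\iint(f(m)+f(m'))^2J(m,m')\,dv_g(m)\,dv_g(m'),
\]
where
\[
J(m,m'):=\int_{B_{h/2}(m)\cap B_{h/2}(m')}\frac{dv_g(p)}{|B_{h/2}(p)|}.
\]
For $p\in B_{h/2}(m)$ we have $|B_{h/2}(m)|\leq|B_h(p)|\leq D|B_{h/2}(p)|$, so $J\leq D\indic_{d(m,m')\leq h}$. By \eqref{forms}, the right hand side is thus at most $2DZ_h\langle(1+K_h)f,f\rangle_h$. By \eqref{doubling}, the left hand side is at least $2D^{-1}Z_h\|f\|_h^2$.
\end{proof}

For the other end of the spectrum, introduce the Dirichlet form and the variance
\[
\mc E_h(f):=\langle(1-K_h)f,f\rangle_h,\qquad V_h(f):=\|f\|_h^2-\langle f,1\rangle_h^2=\min_{a\in\rr}\|f-a\|_h^2 .
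\]

\begin{theorem}\label{gap}
There is $c>0$ such that $\mc E_h(f)\geq ch^2V_h(f)$ for all $h\in]0,1]$ and $f\in L^2(d\nu_h)$. Consequently $1$ is a simple eigenvalue of $K_h$, and
\begin{equation}\label{rayleigh}
g(h)=\inf_{V_h(f)\neq0}\frac{\mc E_h(f)}{V_h(f)}\geq ch^2 .
\end{equation}
\end{theorem}

The plan is to replace $f$ by a nearby function whose gradient is controlled by $\mc E_h(f)$, and then to apply a Poincar\'e inequality to that function. Recall that a locally Lipschitz function is differentiable almost everywhere (Rademacher's theorem) and belongs to $H^1_{\rm loc}$.

\begin{lemma}\label{smooth}
There is $C>0$ such that for every $h\in]0,1]$ and $f\in L^2(d\nu_h)$ one can find a locally Lipschitz function $u$ with
\[
\|u-f\|_h^2+h^2\|\nabla u\|_h^2\leq C\mc E_h(f).
\]
\end{lemma}

\begin{proof}
Let $q(m,m'):=\max(h-d(m,m'),0)$ and set
\[
\theta(m):=\int_Mq(m,m')\,dv_g(m'),\qquad u(m):=\frac1{\theta(m)}\int_Mq(m,m')f(m')\,dv_g(m').
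\]
By \eqref{doubling},
\begin{equation}\label{theta}
\theta(m)\geq\frac h2|B_{h/2}(m)|\geq\frac h{2D}|B_h(m)|.
\end{equation}
Since $q$ is $1$-Lipschitz in $m$ and $f$ is locally integrable, $\theta$ and $u$ are locally Lipschitz. We shall bound $u-f$ and $\nabla u$ pointwise by
\[
G(m):=\frac1{|B_h(m)|}\int_{B_h(m)}|f(m')-f(m)|\,dv_g(m').
\]
This is enough, because $\|G\|_h^2\leq2\mc E_h(f)$ by the Cauchy--Schwarz inequality and \eqref{forms}.

First, $q(m,\cdot)\leq h\indic_{B_h(m)}$ and \eqref{theta} give $|u-f|\leq2DG$. Next, the definition of $u(m)$ says that $\int q(m,\cdot)(f-u(m))\,dv_g=0$. So for $p\in M$ and $r=d(m,p)$,
\begin{align*}
\theta(p)\,|u(p)-u(m)|&=\Big|\int_M\big(q(p,\cdot)-q(m,\cdot)\big)\big(f-u(m)\big)\,dv_g\Big|\\
&\leq r\int_{B_{h+r}(m)}|f-u(m)|\,dv_g .
\end{align*}
Divide by $r$ and let $p\to m$. Using \eqref{theta} once more, we obtain for almost every $m$
\[
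h|\nabla u(m)|\leq\frac{2D}{|B_h(m)|}\int_{B_h(m)}|f-u(m)|\,dv_g\leq2D\big(G(m)+|f(m)-u(m)|\big).
\]
Thus $h|\nabla u|\leq2D(1+2D)G$.
\end{proof}

The second ingredient will be proved in Section \ref{S:poincare}.

\begin{proposition}\label{poincare}
There is $C>0$ such that for every $h\in]0,1]$ and every locally Lipschitz function $u$ on $M$,
\[
\|u-a\|_h^2\leq C\|\nabla u\|_h^2,\qquad a:=\frac1{|M_0|}\int_{M_0}u\,dv_g .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{gap}]
With $u$ given by Lemma \ref{smooth} and $a$ as above,
\[
V_h(f)\leq\|f-a\|_h^2\leq2\|f-u\|_h^2+2C\|\nabla u\|_h^2\leq C'h^{-2}\mc E_h(f).
\]
Hence $1-K_h\geq ch^2$ on the orthogonal complement of the constants, with $c=1/C'$. This subspace is invariant under $K_h$, so the eigenvalue $1$ is simple and $g(h)$ is the bottom of the spectrum of $1-K_h$ on it. This is \eqref{rayleigh}.
\end{proof}

\section{Poincar\'e inequality for the stationary measure}\label{S:poincare}

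We first prove the inequality on the truncated surfaces $M_\tau$, with a constant independent of $\tau$, and then integrate in $\tau$.

\begin{proof}[Proof of Proposition \ref{poincare}]
Subtracting a constant, we may assume that $a=0$. Since $M_0$ is compact and connected with smooth boundary, the usual Poincar\'e and trace inequalities in $H^1(M_0)$ give
\begin{equation}\label{core}
\int_{M_0}u^2dv_g+\sum_{j=1}^n\int_{E_j\cap\{t=0\}}u^2\,dy\leq C\int_{M_0}|\nabla u|^2dv_g .
\end{equation}
Along each ray $\{y={\rm const}\}$ of a cusp we have, almost everywhere,
\[
\pl_t(u^2e^{-t})=(2u\,\pl_tu-u^2)e^{-t}\leq\big(2(\pl_tu)^2-\tfrac12u^2\big)e^{-t}.
\]
Integrating over $[0,\tau]$ and discarding the non-negative boundary term at $\tau$, we get Hardy's inequality
\[
\int_0^\tau u^2e^{-t}dt\leq2u(0,y)^2+4\int_0^\tau(\pl_tu)^2e^{-t}dt .
\]
Integrate this in $y$, sum over the cusps and use \eqref{core}. The result is
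\begin{equation}\label{truncated}
\int_{M_\tau}u^2dv_g\leq C\int_{M_\tau}|\nabla u|^2dv_g\qquad\text{for all }\tau\geq0,
\end{equation}
where $C$ depends only on $M$. Now observe that
\[
w_h(m)=\min(h,e^{-t(m)})=\int_{\log(1/h)}^\infty\indic_{M_\tau}(m)\,e^{-\tau}d\tau .
\]
Integrating \eqref{truncated} against $e^{-\tau}d\tau$ on $[\log(1/h),\infty[$ therefore yields
\[
\int_Mu^2w_h\,dv_g\leq C\int_M|\nabla u|^2w_h\,dv_g .
\]
By \eqref{vol}, $d\nu_h$ is within fixed factors of $(h/Z_h)\,w_h\,dv_g$, and the proposition follows.
\end{proof}

\section{Upper bound on the gap and the Laplacian}\label{S:upper}

By Theorem \ref{ess}, the number $h/\sinh h<1$ belongs to $\Spec(K_h)$, so $g(h)\leq1-h/\sinh h$. For the other upper bound it suffices to insert compactly supported functions in \eqref{rayleigh}. In this section $\|\cdot\|$ is the norm of $L^2(M,dv_g)$, and
\[
\Lambda:=\inf\Big\{\frac{\|\nabla\phi\|^2}{\|\phi\|^2};\ \phi\in C_0^\infty(M)\setminus\{0\},\ \int_M\phi\,dv_g=0\Big\}.
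\]

\begin{theorem}\label{upper}
One has $\displaystyle\limsup_{h\to0}\frac{8g(h)}{h^2}\leq\Lambda\leq\min(\la_1,1/4)$.
\end{theorem}

\begin{proof}
Fix $\phi$ as in the definition of $\Lambda$. Only points $m$ within distance $1$ of its support matter below. They form a compact set, on which normal coordinates $m'=\exp_m\xi$ give $|B_h(m)|=\pi h^2+O(h^3)$ and
\begin{align*}
\int_{B_h(m)}(\phi(m')-\phi(m))^2dv_g(m')&=\int_{|\xi|\leq h}\langle\nabla\phi(m),\xi\rangle^2d\xi+O(h^5)\\
&=\frac{\pi h^4}4|\nabla\phi(m)|^2+O(h^5),
\end{align*}
uniformly as $h\to0$. In particular $\int\phi\,|B_h|\,dv_g=O(h^3)$, while $Z_h\geq h^2/C$ by \eqref{vol}. Using \eqref{forms} we find
\[
Z_h\mc E_h(\phi)=\frac{\pi h^4}8\|\nabla\phi\|^2+O(h^5),\qquad Z_hV_h(\phi)=\pi h^2\|\phi\|^2+O(h^3).
\]
The first inequality now follows from \eqref{rayleigh}.

Suppose that $\la_1<\infty$ and let $\psi$ be a corresponding eigenfunction. It lies in $H^1(M)$, is orthogonal to the constants, and satisfies $\|\nabla\psi\|^2=\la_1\|\psi\|^2$. As $M$ is complete, $\psi$ is the limit in $H^1(M)$ of functions $\phi_k\in C_0^\infty(M)$, and $\int\phi_k\,dv_g\to0$ because the volume is finite. Fix $\eta\in C_0^\infty(M)$ with integral $1$. The functions $\phi_k-(\int\phi_k\,dv_g)\eta$ have mean zero and still converge to $\psi$ in $H^1(M)$. Hence $\Lambda\leq\la_1$.

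Finally, for $\phi=e^{t/2}\chi(t)$ in $E_1$, with $\chi\in C_0^\infty(]0,\infty[)$, one has
\[
\frac{\|\nabla\phi\|^2}{\|\phi\|^2}=\frac14+\frac{\int(\chi')^2dt}{\int\chi^2dt}.
\]
Fix a non-zero $\chi_0\in C_0^\infty(]0,1[)$. Take for $\chi$ a non-trivial linear combination of $\chi_0(t/R)$ and $\chi_0(t/R-1)$ for which $\phi$ has mean zero. The two supports being disjoint, the quotient is $1/4+O(R^{-2})$. Letting $R\to\infty$ gives $\Lambda\leq1/4$.
\end{proof}

The function $\alpha(h):=\max(8g(h)/h^2-\Lambda,0)$ thus tends to $0$ with $h$, and
\[
g(h)\leq\frac{(\min(\la_1,1/4)+\alpha(h))h^2}8 .
\]
Together with Theorem \ref{ess}, Proposition \ref{bottom} and Theorem \ref{gap}, this completes the proof of Theorem \ref{main}.

\end{document}
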